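\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\x}{\times}
\newcommand{\til}{\widetilde}
\newcommand{\bbar}{\overline}
\newcommand{\demi}{\frac{1}{2}}
\def\qed{\hfill$\square$}

\begin{document}

\title[Resonances near the critical line in negative curvature]
{Resonances exponentially close to the critical line on negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, Secondary 35P25, 58J51}

\begin{abstract}
We construct a complete negatively curved surface, with two hyperbolic funnels
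and a polynomial cusp of finite area, whose cut-off resolvent grows exponentially
and has, on odd functions, poles exponentially close to the critical line.
Thus this behaviour requires neither stable geodesics nor conjugate points.
We also obtain exponentially narrow resonances along a family of negatively curved
asymptotically hyperbolic surfaces, and a negatively curved surface of finite area
with eigenfunctions which are exponentially small on an open set.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to show that negative curvature alone does not improve the
exponentially thin resonance-free region of geometric scattering theory.

Let $(X,g)$ be a complete surface with asymptotically hyperbolic ends and let
$\Delta_g\geq0$ be its Laplacian. The resolvent
\[R(\la):=(\Delta_g-\la(1-\la))^{-1},\qquad \Re(\la)>\tfrac12,\]
continues meromorphically across the critical line $\{\Re(\la)=\demi\}$ \cite{MM},
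and its poles are the \textsl{resonances}. After the work of Burq \cite{B} on
obstacles, Cardoso and Vodev \cite{CV} proved the high frequency bound
\begin{equation}\label{expbound}
\|\chi R(\la)\chi\|_{\mc L(L^2)}\leq e^{C|\la|},\qquad \Re(\la)=\tfrac12,\quad \chi\in C_0^\infty(X),
\end{equation}
for a wide class of infinite volume manifolds, in which cusps are allowed.
Guillarmou \cite{G} deduced that an asymptotically hyperbolic manifold has a
resonance-free region which, for surfaces, reads
\begin{equation}\label{expregion}
\{\Re(\la)>\tfrac12-e^{-C_1|\la|},\ |\Im(\la)|>C_2\}.
\end{equation}
The usual examples where these results are sharp come from stable closed geodesics.

When trapping is unstable, much more is known. There is a resonance-free strip at
high frequency under a pressure condition \cite{NZ}, and without it on convex
co-compact hyperbolic surfaces \cite{BD}. Building on work of Vacossin \cite{Vac},
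Tao \cite{T} obtained such a strip, and the bound $C|\la|^{-1}\log|\la|$ in
(\ref{expbound}), on every negatively curved even asymptotically hyperbolic surface;
see \cite{W} for the bound without evenness. For non-trapping surfaces with cusps we
refer to \cite{D,DKK}. One could therefore expect that negative curvature, which
excludes stable geodesics and all focusing of rays, always gives some improvement
of (\ref{expbound}) and (\ref{expregion}). This is false.

\begin{theo}\label{main}
There is a smooth complete surface $(X,g)$ with bounded and everywhere negative
curvature, an isometric reflection $\sigma$ of $X$, and $c>0$ such that the following holds.
\begin{enumerate}
\item The ends of $X$ are two hyperbolic funnels and one cusp of finite area. The
metric of the cusp is $dl^2+f(l)^2d\theta^2$, with $f(l)\sim(3l/4)^{-4/3}$ and
curvature $\sim-\frac{28}{9}l^{-2}$ as $l\to\infty$.
\item The restriction $R_-(\la)$ of $R(\la)$ to $\sigma$-odd functions extends
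meromorphically to $\cc$, from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. It has poles
$\la_k$ with $\Im(\la_k)\to\infty$ and
\[0<\tfrac12-\Re(\la_k)\leq e^{-c|\la_k|}.\]
\item There are a $\sigma$-invariant $\chi\in C_0^\infty(X)$ and $s_k\to\infty$ with
$\|\chi R_-(\demi+is_k)\chi\|\geq e^{cs_k}$.
\end{enumerate}
\end{theo}

To our knowledge, no negatively curved surface with monotone ends was known on which
the cut-off resolvent grows faster than every power. It is known that an expanding end
whose curvature oscillates at the scale of the wavelength can reflect waves, and even
create embedded eigenvalues \cite{K,JL}. That mechanism is absent here: the funnels are
exactly hyperbolic, and the cusp satisfies the estimates (\ref{cvcond}) below, which are
of the type assumed by Cardoso and Vodev.

The confined wave is a Gaussian beam of frequency $\nu$ on a geodesic $\gamma$ which
leaves the cusp, loops around a funnel and returns to the cusp. The first ingredient is
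that the cusp can refocus this beam. Up to a negligible error the beam contains only
$\nu^{13/25}$ Fourier modes, and these turn back at different depths. We show that all their
reflection phases can be prescribed independently by a change of profile so small that the
curvature stays negative. This gives confinement up to $O(\nu^{-\infty})$. The second
ingredient turns this error into an exponentially small one. We add a weak auxiliary wave
which is evanescent towards the funnel. It is cut off along a closed curve where the beam
dominates it, and the leakage of the beam is cut off along a second curve where the
auxiliary wave dominates the leakage. Both errors are then absorbed by a conformal
change of metric which is small in $C^\infty$.

Gluing two copies of $X$ along a thin neck gives asymptotically hyperbolic examples.

\begin{theo}\label{ah}
There are $c,C>0$ and asymptotically hyperbolic surfaces $X_k$, all diffeomorphic to a
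sphere with four holes and with the same four hyperbolic funnels, such that the curvature
of $X_k$ lies in $[-C,0)$ and $X_k$ has a resonance $\la_k$ with
\[\Im(\la_k)\to\infty,\qquad 0<\tfrac12-\Re(\la_k)\leq e^{-c|\la_k|}.\]
The complement of the funnels has area at most $C$ and diameter at most $C|\la_k|^{3/4}$.
\end{theo}

Each $X_k$ has a resonance-free strip by \cite{T}, but no region of better order than
(\ref{expregion}) is free of resonances for the whole family.

On a closed negatively curved surface, eigenfunctions cannot concentrate on a closed
geodesic \cite{A} and their mass on any open set is bounded below \cite{DJN}. See
\cite{CLT} for lower bounds on hyperbolic surfaces of finite area. Our construction
gives the opposite behaviour.

\begin{theo}\label{finite}
There is a smooth complete metric of finite area, with bounded negative curvature, on the
twice punctured torus, and there are $L^2$ eigenfunctions $u_k$ with eigenvalues
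$\nu_k^2\to\infty$ such that
\[\|u_k\|_{L^2(U)}\leq e^{-c\nu_k}\|u_k\|_{L^2(B)},\qquad
\|u_k\|_{L^2(B')}=O(\nu_k^{-\infty})\|u_k\|_{L^2(B)}.\]
Here $c>0$, $B$ is the compact complement of the cusps, $U\subset B$ is a fixed non-empty
open set, and $B'\subset B$ is any compact set disjoint from four fixed geodesics.
\end{theo}

These results have two limitations. The curvature tends to $0$ in the cusp, and the proof
needs this, so we say nothing about pinched curvature or about compact hyperbolic trapped
sets. Also, in Theorem \ref{main} we do not claim that the even part of the resolvent
has a continuation.

Section 2 describes the metrics. In Section 3 we study two models, the cusp and the
hyperbolic cylinder. The eigenfunctions are constructed in Section 4 and the theorems
are proved in Section 5.

\section{The metrics}

Let $\mc C$ be the quotient of the upper half-plane by $z\mapsto e^{2\pi}z$. With
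$\sinh r=\Re(z)/\Im(z)$, it is the cylinder
\[\mc C=\rr_r\x(\rr/2\pi\zz)_\tau,\qquad g_h=dr^2+\cosh^2(r)\,d\tau^2.\]
Let $X_+\subset\mc C$ be obtained by removing the open half-discs with diameters
$[e^{2\pi j},e^{2\pi(j+1)}]$, $j\in\zz$. Its boundary is one complete geodesic. Its ends
are the funnel $\{r\leq0\}$ and a half-cusp
\[S=\{0<y\leq y_0,\ 0\leq\theta\leq\pi\},\qquad g_h=y^{-2}dy^2+y^2d\theta^2.\]

Let $\gamma$ be the projection of the semicircles with diameters
$[e^{2\pi j},e^{2\pi(j+2)}]$. Two of these meet only when their indices are consecutive.
Thus $\gamma$ is a geodesic in the interior of $X_+$ with exactly one double point $p$,
which is transversal. Let $\Omega$ be the component of $X_+\setminus\gamma$ containing the
funnel. It is bounded by the loop of $\gamma$ based at $p$, and
$\Omega_+:=\bbar\Omega\cap\{r\geq0\}$ is compact. We take $y_0<1$ so small that $S$ is
disjoint from $\bbar\Omega$ and meets $\gamma$ in two rays $\{\theta=\textrm{const}\}$.
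We fix $r_0>0$ with $\{r\leq4r_0\}\subset\Omega$, and we put
\[Y:=X_+\cap\{r\geq0\},\qquad Y_0:=Y\setminus\{y<y_0\}.\]
The set $Y_0$ is compact.

On $S$ we shall use the metrics $\rho(y)^2dy^2+y^2d\theta^2$, whose curvature is
$\rho'/(y\rho^3)$. Fix a smooth positive $\rho_0$ on $(0,y_0]$ with $\rho_0'<0$, equal to
$y^{-1}$ on $[y_0/2,y_0]$ and to $y^{-7/4}$ on some interval $(0,y_1]$, $y_1\leq2^{-10}$.
We call a metric $g$ on $X_+$ \textsl{admissible} if it has the following form.
\begin{itemize}
\item On $S$, $g=\rho^2dy^2+y^2d\theta^2$ with $\rho-\rho_0\in C_0^\infty((0,y_1))$ and
\begin{equation}\label{adm}
|\rho-\rho_0|+|y\pl_y(\rho-\rho_0)|\leq y^{1/10}\rho_0,\qquad
|(y\pl_y)^2(\rho-\rho_0)|\leq y^{-1}\rho_0.
\end{equation}
\item Outside $S$, $g=e^{2\omega}g_h$ with $\omega\in C_0^\infty(\Omega\cap\{r>2r_0\})$
and $\|\omega\|_{C^2}<\delta_0$.
\end{itemize}
The Hessian of $\sinh r$ for $g_h$ is $\sinh(r)g_h$. We can therefore fix $\delta_0$ so
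small that $e^{2\omega}g_h$, seen as a metric on $\mc C$, has curvature in $[-2,-\demi]$
and makes $\sinh r$ strictly convex on $\{r>0\}$. Note that $\gamma$ is a geodesic of every
admissible metric.

Suppose that $\rho$ satisfies (\ref{adm}). Then $\rho'<0$, so the curvature is negative, and
it equals $-\frac74y^{3/2}(1+O(y^{1/10}))$ as $y\to0$. The distance
$l=\int_y^{y_0}\rho$ is asymptotic to $\frac43y^{-3/4}$. Writing $y=f(l)$, we obtain a
complete end of finite area with the asymptotics stated in Theorem \ref{main}. For the
effective potential $q:=f^{-1/2}(f^{1/2})''$, (\ref{adm}) gives, for large $l$,
\begin{equation}\label{cvcond}
-f'/f\geq c\,l^{-1},\qquad q=O(l^{-2}),\qquad q'=O(l^{-5/3}).
\end{equation}

All Laplacians on $X_+$ and $Y$ have Dirichlet conditions. In the variable
$x:=\int_y^{y_0}\rho\,dy/y$, which is $O(y^{-7/4})$, the metric of $S$ is
$y^2(dx^2+d\theta^2)$. For $u=\sum_{m\geq1}u_m\sin(m\theta)$, the equation $\Delta u=\nu^2u$ becomes
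\begin{equation}\label{ode}
\pl_x^2u_m+Qu_m=0,\qquad Q:=\nu^2y^2-m^2.
\end{equation}
The solutions of finite energy form a line, and we call them \textsl{decaying}. A non-zero
decaying solution does not vanish on $\{Q\leq0\}$, where its modulus is convex and decreasing
in $x$. If $Q\leq-\kappa^2<0$ on $[x_0,\infty)$, the maximum principle and convexity give
\begin{equation}\label{decay}
|u_m(x)|+|\pl_xu_m(x)|\leq2e^{-\kappa(x-x_0-1)}|u_m(x_0)|,\qquad x\geq x_0+1.
\end{equation}
Since $m^2/y^2\to\infty$, the Laplacian on $Y$ has compact resolvent. For $\nu\geq1$, only the
modes $m\leq\nu$ oscillate, and each has $O(\nu^{1+7/4})$ zeros. Neumann bracketing at $y=y_0$
and Sturm's theorem show that
\begin{equation}\label{count}
\#\{\textrm{eigenvalues}\leq\nu^2\}\leq C\nu^4 .
\end{equation}

\section{Two model problems}

In this section $g$ is a fixed admissible metric, on which constants may depend, and
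$P:=\Delta-\nu^2$. A family of functions is \textsl{tempered} if each of its $C^k$ norms is
bounded by a power of $\nu$. It is $O(\nu^{-\infty})$ if each of its $C^k$ norms is.

The first model is the cusp. For a large integer $L$ we set
\[M:=\lfloor L^{13/25}\rfloor,\qquad \eta:=(M+\tfrac12)/L,\qquad
\mc T:=[-\log^2L,\log^2L]^M,\]
and we take $\nu\in[L,L+1]$. Choose $b_1\in C_0^\infty((1,2))$ with
\[\int b_1(s)\,ds=\int s\,b_1(s)\,ds=0,\qquad\int\sqrt{2s}\,b_1(s)\,ds=1.\]
Put $b(s):=\kappa_0^{-3/2}b_1(s/\kappa_0)$, where $\kappa_0<\frac14$ is a small absolute
constant fixed below. For $t\in\mc T$, let $g_t$ be obtained from $g$ by replacing $\rho$ with
\[\rho_t(y):=\rho(y)+\sum_{j=1}^Mt_j\sqrt j\;b(\nu y-j).\]
The terms of the sum have disjoint supports in $(1/\nu,\eta)$, and $\rho=y^{-7/4}$ there for
large $L$. On the $j$-th support we have $y\asymp j/L$, hence $j\leq Cy^{-13/12}$ and
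$\log L\leq C|\log y|$. Therefore
\[|(y\pl_y)^k(\rho_t-\rho)|\leq Cj^{k+\demi}\log^2L\leq
Cy^{\frac74-\frac{13}{12}(k+\demi)}|\log y|^2\rho_0,\qquad k=0,1,2.\]
The exponents are $\frac{29}{24}$, $\frac18$ and $-\frac{23}{24}$. Thus $g_t$ is admissible
for large $L$, and $\rho_t/\rho\to1$ uniformly as $L\to\infty$.

Let $D_{m,t}$ be a decaying solution of (\ref{ode}) for $g_t$, chosen positive and independent
of $t$ on $\{y\leq1/\nu\}$. The next lemma says that the part $\{y<\eta\}$ of the cusp can
impose any Robin conditions on the first $M$ modes.

\begin{lem}\label{mirror}
For large $L$, every $\nu\in[L,L+1]$ and all continuous functions
$z_1,\dots,z_M:\mc T\to\rr$, there is $t\in\mc T$ such that
\[\pl_yD_{m,t}(\eta)=z_m(t)D_{m,t}(\eta),\qquad m=1,\dots,M.\]
\end{lem}
\textsl{Proof}: write $D=D_{m,t}$. Define a continuous angle $\vartheta$ by
$(D,\pl_yD)\in\rr_{>0}(\sin\vartheta,\cos\vartheta)$, with $\vartheta\in(0,\pi)$ for
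$y\leq1/\nu$. Its value $\vartheta_m(t)$ at $y=\eta$ is continuous in $t$. It lies in
$[\pi Z,\pi(Z+1))$, where $Z$ is the number of zeros of $D$ in $(0,\eta]$. We claim that
\begin{equation}\label{action}
\vartheta_m(t)=I_m(t)+O(\log L),\qquad
I_m(t):=\int_0^{\nu\eta}\Big(1-\frac{m^2}{s^2}\Big)_+^{\demi}\rho_t(s/\nu)\,ds,
\end{equation}
uniformly in $m\leq M$ and $t$. Note that $I_m(t)=\int_{\{y\leq\eta\}}Q_+^{1/2}dx$. There is no
zero where $Q\leq0$. The interval $\{0\leq Q\leq\nu^{-4}\}$ has $x$-length $O(\nu^{7/4})$, so it
contains at most one zero and contributes $O(1)$ to $I_m$. On the remaining interval, the
angle $\phi$ defined by $\cot\phi=\pl_xD/(\sqrt Q\,D)$ satisfies
\[\pl_x\phi=\sqrt Q+\frac{\pl_xQ}{4Q}\sin2\phi .\]
There $Q$ is monotone with values in $[\nu^{-4},\nu^2]$, so the integral of the last term is
$O(\log L)$. This proves (\ref{action}).

The action is affine in $t$: we have $I(t)=I(0)+\mc At$, with
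\[\mc A_{mj}=\sqrt j\int F_m(j+s)b(s)\,ds,\qquad F_m(s):=(1-m^2/s^2)_+^{1/2}.\]
For $j<m$ this is zero. Since $\sqrt m\,F_m(m+s)=\sqrt{2s}\,(1+O(s))$, we have
$\mc A_{mm}=1+O(\kappa_0)$. For $s>m$ one has $|F_m''(s)|\leq3s^{-1/2}(s-m)^{-3/2}$, so the two
vanishing moments of $b$ give
\[|\mc A_{mj}|\leq C\kappa_0^{3/2}(j-m)^{-3/2},\qquad j>m.\]
These constants depend only on $b_1$. We fix $\kappa_0$ so that $\|\mc A-1\|\leq\demi$ on $\ell^\infty$.

Let $\alpha_m(t)\in(0,\pi)$ have cotangent $z_m(t)$, and let $k_m$ be an integer nearest to
$I_m(0)/\pi$. By (\ref{action}),
\[\big(\vartheta_m(t)-\alpha_m(t)-\pi k_m\big)_{m\leq M}=\mc At+E(t),\]
where $E$ is continuous and $\|E(t)\|_{\ell^\infty}\leq C\log L$. For large $L$ the map
$t\mapsto-\mc A^{-1}E(t)$ sends $\mc T$ to itself, so it has a fixed point by Brouwer's theorem.
At this point $\vartheta_m=\alpha_m+\pi k_m$ for all $m\leq M$.
\qed\\

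\textsl{Remark}: for $\rho_0=y^{-p}$, the same bumps keep the curvature negative when
$M\leq\nu^\mu$ with $\mu<p/(p+\frac32)$, whereas a Gaussian beam needs $\mu>\demi$. This
requires $p>\frac32$, and the area is finite when $p<2$. The hyperbolic cusp is $p=1$.\\

To correct errors we use a pseudo-Laplacian, in the sense of Lax--Phillips and Colin de
Verdi\`ere \cite{CdV}. Let $\mc H\subset L^2(Y,g_t)$ consist of the functions with $u_m=0$ on
$\{y<\eta\}$ for all $m\leq M$. Let $A_t$ be the self-adjoint operator on $\mc H$ given by the
Dirichlet form of $g_t$ on $H^1_0(Y)\cap\mc H$. For $u$ in this form domain, $A_tu=F$ means
that $\Delta u=F$ outside $\{y\leq\eta\}$, and that this equation holds in all of $S$ for the
modes $m>M$.

\begin{lem}\label{pseudo}
For large $L$ there is $\nu\in[L,L+1]$ such that $\|(A_t-\nu^2)^{-1}\|\leq\nu^4$ for all $t\in\mc T$.
\end{lem}
\textsl{Proof}: the operator $A_0$ does not depend on $\nu$, and it satisfies (\ref{count}) by
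the min-max principle. We can thus choose $\nu$ so that $\nu^2$ is at distance at least
$2\nu^{-4}$ from its spectrum.

Suppose that $A_tu=\mu^2u$ with $\|u\|=1$ and $|\mu^2-\nu^2|<\nu^{-4}$. Put
$\eta_1:=(M+0.6)/L$ and $\eta_2:=(M+0.7)/L$. For $m>M$ and $y\leq\eta_2$ we have
$\mu^2y^2-m^2\leq-1$. The intervals $[\eta,\eta_1]$ and $[\eta_1,\eta_2]$ have $x$-length of order
$\eta^{-7/4}/M\asymp L^{8/25}$. By monotonicity and the normalization of $u$, the sum
$\sum_{m>M}|u_m|^2$ is $O(L^2)$ at $x=x(\eta_2)+1$. So (\ref{decay}) shows that
$\sum_{m>M}u_m\sin(m\theta)$ is $O(L^{-\infty})$ in $H^1(\{y\leq\eta_1\})$.

Cut off these modes between $\eta_1$ and $\eta$, leaving the others unchanged. As $g_t=g$ outside
$\{y<\eta\}$, we get $\til u$ in the domain of $A_0$ with $\|\til u\|\geq\demi$ and
$\|(A_0-\mu^2)\til u\|=O(L^{-\infty})$. This contradicts the choice of $\nu$.
\qed\\

The second model is the cylinder $\mc C$. It provides the auxiliary wave.

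\begin{lem}\label{guard}
There is $c_0>0$, depending only on $r_0$, with the following property. For each admissible $g$
there are $c>0$, $\delta\in(0,r_0/2)$ and, for large $\nu$, a real tempered function $G$ on
$\Omega_+$ such that:
\begin{enumerate}
\item $G=0$ at $r=0$, $PG=0$ for $r\leq2r_0+\delta$, and $PG=O(\nu^{-\infty})$ on $\Omega_+$;
\item $|G|\leq e^{-4c_0\nu}$ for $r\leq r_0/2$;
\item $G^2+|dG|^2\geq c$ for $r$ in a closed interval $J\subset(2r_0,2r_0+\delta)$ of length $c/\nu$.
\end{enumerate}
\end{lem}
\textsl{Proof}: choose $\delta$ so that $g=g_h$ for $r\leq2r_0+3\delta$. Let
$n:=\lceil\nu\cosh r_0\rceil$. In the variable $s=\int_0^rdr/\cosh r$, the function
$G_0:=H(s)\cos(n\tau)$ solves $\Delta_{g_h}G_0=\nu^2G_0$ if
\[H''+\til QH=0,\qquad \til Q:=\nu^2\cosh^2r-n^2.\]
Take $H(0)=0$ and $H'(0)>0$. The energy $\mc E:=H'^2+\til QH^2$ satisfies
$\mc E'=\til Q'H^2\geq0$, and we normalize $H$ by $\mc E=\nu^2$ at $r=2r_0$.

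On $\{\til Q\leq0\}$ the function $H$ is increasing and convex, and $H'\leq\nu$ at the turning
point. Hence $H\leq C\nu$ there. For $r\leq3r_0/4$ we have $\til Q\leq-c_1^2\nu^2$, with $c_1$
depending only on $r_0$. Comparison with $\sinh(c_1\nu s)$ gives (2) for $G_0$. On
$\{2r_0\leq r\leq4r_0\}$ both $\til Q$ and $\mc E$ are of order $\nu^2$. There $H'$ vanishes in
each interval of length $C/\nu$, we have $|H|\asymp1$ at its zeros, and $H'=O(\nu)$. This gives
(3) for $G_0$.

It remains to continue $G_0$ through the support of $\omega$. Let $\psi(r)$ be $1$ for
$r\leq2r_0+2\delta$ and $0$ for $r\geq2r_0+3\delta$, and let $F:=[\Delta,\psi]G_0$. The
semiclassical wavefront set of $F$, with $h=1/\nu$, is contained in
\[\{2r_0+2\delta\leq r\leq2r_0+3\delta,\ |\xi|=1,\ |\xi_\tau|=\cosh r_0\},\]
where $\xi_r\neq0$. Write $F=F_++F_-+O(\nu^{-\infty})$, with $F_\pm$ microlocalized in
$\{\pm\xi_r>0\}$. On the complete cylinder $(\mc C,e^{2\omega}g_h)$ put
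\[v_\pm:=\frac i\nu\int_0^{\pm T}e^{-it'P/\nu}F_\pm\,dt',\qquad\textrm{so that}\quad
Pv_\pm=F_\pm-e^{\mp iTP/\nu}F_\pm .\]
By Egorov's theorem \cite{Z}, the propagator moves wavefront sets along geodesics. Since
$\sinh r$ is convex, $r$ increases to infinity along all the half-geodesics which occur. For
$T$ large and fixed we thus have $Pv_\pm=F_\pm+O(\nu^{-\infty})$ on $\Omega_+$, and
$v_\pm=O(\nu^{-\infty})$ on $\{0\leq r\leq2r_0+\frac32\delta\}$. Let $\til\psi(r)$ be $0$ for
$r\leq2r_0+\delta$ and $1$ for $r\geq2r_0+\frac32\delta$. Then
$G:=\psi G_0-\til\psi\,\Re(v_++v_-)$ has the required properties.
\qed

\section{Construction of the eigenfunctions}

We keep the notation of Section 3 and begin with the beam.

\begin{lem}\label{beam}
For large $L$ and $\nu\in[L,L+1]$ there is a smooth real function $w$ on $Y\setminus\{y<\eta\}$,
vanishing on $\pl X_+$ and for $r\leq4r_0$, such that:
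\begin{enumerate}
\item $Pw=O(\nu^{-\infty})$;
\item on $\{\eta\leq y\leq y_0/2\}$ we have $Pw=0$ and $w=\sum_{m\leq M}w_m\sin(m\theta)$, with
$w_m(\eta)\neq0$ for all $m\leq M$;
\item on $Y_0$, $w$ is tempered, has $L^2$ norm at least $c\nu^{-1/4}$, and is $O(\nu^{-\infty})$
outside each neighbourhood of $\gamma$.
\end{enumerate}
Moreover there is a tempered cut-off $\chi_1$, supported in $\Omega$ and equal to $1$ for
$r\leq4r_0$, such that $w^2+|dw|^2\geq c>0$ on the support of $d\chi_1$.
\end{lem}
\textsl{Proof}: along the compact arc $\gamma\setminus\{y<y_0/4\}$ there is a Gaussian beam
$W=ae^{i\nu\phi}$ with $PW=O(\nu^{-\infty})$, see \cite{R}. On $\gamma$, the phase $\phi$ is real and
$d\phi$ is dual to the unit tangent. If $\varrho$ is the distance to $\gamma$, then
$\Im(\phi)\asymp\varrho^2$. The amplitude $a\sim\sum\nu^{-j}a_j$ is supported in a thin fixed strip,
and $a_0\neq0$ on $\gamma$. Let $w^0:=\Re(W)$, the two branches being added near $p$. This function
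satisfies (3).

In $S$ we have $\pl_\theta\phi=O(\varrho)$, and therefore
$\pl_\theta^k\pl_y^jw^0=O(\nu^{k/2+j})$ on the band $\{y_0/2\leq y\leq y_0\}$. As
$M\asymp\nu^{13/25}$, the sum of the modes $m>M$ of $w^0$ is $O(\nu^{-\infty})$ on this band. For
$m\leq M$, let $w_m$ solve (\ref{ode}) with the Cauchy data of $w^0_m$ at $y_0$. On the band
$Q\asymp\nu^2$ and $\pl_xQ=O(Q)$, so the energy estimate gives $w_m-w^0_m=O(\nu^{-\infty})$ there,
uniformly in $m$. An arbitrarily small change of the Cauchy data ensures that $w_m(\eta)\neq0$.
Patching $w^0$ with $\sum_{m\leq M}w_m\sin(m\theta)$ by a fixed cut-off in the band gives (1)--(3).

We next bound $|w|+\nu^{-1}|dw|$ from below at the points of $\Omega$ within $4\nu^{-1/2}$ of
$\pl\Omega$. At distance $O(\nu^{-1/2})$ from a branch of $\gamma$, the contribution of that branch
to $w$ is $B\cos\Phi$, where
\[B\asymp1,\qquad dB=O(\nu^{1/2}),\qquad \nu^{-1}d\Phi=\xi+O(\nu^{-1/2}),\]
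and $\xi$ is the unit covector of the branch. At distance at least $\Lambda\nu^{-1/2}$ from $p$, the
other branch contributes $O(e^{-c\Lambda^2})$ to $|w|+\nu^{-1}|dw|$. For $\Lambda$ large and fixed,
this gives a positive lower bound at such points.

In the disc of radius $2\Lambda\nu^{-1/2}$ about $p$ we have $w=B_1\cos\Phi_1+B_2\cos\Phi_2$. Since
$\xi_1$ and $\xi_2$ are independent, $\nu^{-1}(\Phi_1,\Phi_2)$ is a uniformly bi-Lipschitz chart and
\[\nu^{-1}|dw|\geq c(|\sin\Phi_1|+|\sin\Phi_2|)-C\nu^{-1/2}.\]
The points $p_i$ where both sines vanish are $8c_2/\nu$-separated, for some $c_2>0$. So the lower
bound holds everywhere except in the discs of radius $c_2/\nu$ about the $p_i$.

Take a tempered cut-off $\til\chi$, supported in $\Omega$, which is $0$ at distance less than
$2\nu^{-1/2}$ from $\pl\Omega$ and $1$ at distance more than $3\nu^{-1/2}$. Let $\zeta_i$ be a scaled
bump equal to $1$ on the disc of radius $2c_2/\nu$ about $p_i$ and supported in that of radius
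$3c_2/\nu$. Then
\[\chi_1:=\til\chi+\sum_i\zeta_i\cdot(\til\chi(p_i)-\til\chi)\]
is constant near each exceptional disc, and it has the required properties.
\qed\\

We now make one exact eigenfunction by a small change of metric. Absorbing the error of an
approximate solution into a coefficient is a familiar device in counterexamples to unique
continuation; see for instance \cite{M}. Let $\gamma_k$ be the $1/k$-neighbourhood of $\gamma$ for $g_h$.

\begin{prop}\label{step}
Let $g$ be admissible, $k\geq2$ and $\eps>0$. There is an admissible metric $\til g$, given by
$\til\omega$ and $\til\rho$, with
\[\|\til\omega-\omega\|_{C^k}<\eps,\qquad |\til\rho/\rho-1|<\eps,\qquad
\til\rho=\rho\ \textrm{ for }y\geq\eps,\]
whose Laplacian on $Y$ has a simple eigenvalue $\nu^2>k^2$ with an eigenfunction $u$ satisfying
\begin{equation}\label{small}
\|u\|_{L^2(r\leq r_0/2)}<e^{-3c_0\nu}\|u\|_{L^2(Y_0)},\qquad
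\|u\|_{L^2(Y_0\setminus\gamma_k)}<\nu^{-k}\|u\|_{L^2(Y_0)}.
\end{equation}
\end{prop}
\textsl{Proof}: we choose a large integer $N$ and then take $L$ large. Let $\nu$, $G$, $J$, $w$ and
$\chi_1$ be given by Lemmas \ref{pseudo}, \ref{guard} and \ref{beam}; none of them depends on $N$.
Let $\chi_2$ be a tempered cut-off which passes from $0$ to $1$ as $r$ increases through $J$, and
which equals $1$ on the rest of $Y$ beyond $J$.

\textsl{Matching in the cusp.} The function
\[e:=Pw+\nu^{-N}\chi_1PG,\]
extended by $0$ to $\{y<\eta\}$, is $O(\nu^{-\infty})$. It vanishes on $\{y\leq y_0/2\}$, and
$\chi_2=1$ on its support. Put $v_t:=-(A_t-\nu^2)^{-1}e$. By Lemma \ref{pseudo} and elliptic
regularity, $v_t=O(\nu^{-\infty})$ on $Y_0$, uniformly in $t$. The quadratic forms of $A_t-\nu^2$
are non-degenerate and norm continuous on a fixed domain, so $t\mapsto v_t$ is continuous in $H^1$.

For $m\leq M$, the mode $w_m+v_{t,m}$ solves (\ref{ode}) on $[\eta,y_0/2]$, where this equation does
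not depend on $t$. Its value at $\eta$ is $w_m(\eta)\neq0$. Hence
\[z_m(t):=\frac{\pl_y(w_m+v_{t,m})(\eta+0)}{w_m(\eta)}\]
is continuous on $\mc T$. Fix the $t$ given by Lemma \ref{mirror}; from now on the metric is $g_t$.
We have $D_{m,t}(\eta)\neq0$, and we extend $w_m$ to $\{y<\eta\}$ as
$w_m(\eta)D_{m,t}/D_{m,t}(\eta)$. Then $w_m+v_{t,m}$ is $C^1$ at $\eta$, so it is a decaying solution
on all of $(0,y_0/2]$. The same is true of $v_{t,m}$ for $m>M$. Therefore
\[U:=w+\nu^{-N}\chi_1G+\chi_2v_t\]
is a smooth real function in $H^1_0(Y)$, and
\[F:=PU=\nu^{-N}[\Delta,\chi_1]G+[\Delta,\chi_2]v_t.\]

\textsl{Removing the error.} The two terms of $F$ have disjoint compact supports in
$\Omega\cap\{r>2r_0\}$. For $N$ large, $U^2+|dU|^2\geq c$ on the first support by Lemma \ref{beam}.
On the second one, $U=\nu^{-N}G+O(\nu^{-\infty})$, so $U^2+|dU|^2\geq c\nu^{-2N}$, while
$F=O(\nu^{-\infty})$ there. Thus
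\[\alpha:=\frac F{U^2+|dU|^2},\]
extended by $0$, is smooth. It satisfies $\|\alpha\|_{C^j}=O(\nu^{C_j-N})$ with exponents $C_j$
independent of $N$. Set $u:=U+\demi\alpha U^2$. Using $\Delta(U^2/2)=U\Delta U-|dU|^2$ and
$F-\alpha|dU|^2=\alpha U^2$, we find
\[Pu=Vu,\qquad V:=\frac{\alpha U+\demi UP\alpha-2\langle d\alpha,dU\rangle+\alpha\Delta U}{1+\demi\alpha U}.\]
If $N$ is large in terms of $k$, then $\alpha U\to0$ uniformly and $V\to0$ in $C^k$ as
$L\to\infty$. In dimension two, $\Delta u=(\nu^2+V)u$ says that $u$ is an eigenfunction with
eigenvalue $\nu^2$ for
\[\til g:=(1+\nu^{-2}V)g_t.\]
This metric is admissible and as close to $g$ as required. We have $u=\nu^{-N}G$ for $r\leq r_0/2$,
and $|u-w|\leq\nu^{-k-1}$ on $Y_0$ if $N$ is large. So (\ref{small}) follows from Lemmas
\ref{guard} and \ref{beam}.

\textsl{Simplicity.} We now compute with $\til g$. Choose a small disc in $\Omega\cap\{r>2r_0\}$ on
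which $u$ does not vanish, and a function $\psi\not\equiv0$ supported in it with $\psi u\geq0$. For
small $s$, the function $u+s\psi$ is an eigenfunction with eigenvalue $\nu^2$ for the metric
\[\Big(1+\frac{sP\psi}{\nu^2(u+s\psi)}\Big)\til g.\]
By analytic perturbation theory, the derivatives at $s=0$ of the eigenvalue branches through
$\nu^2$ are the eigenvalues of the following form on the real eigenspace:
\[v\longmapsto-\int\frac{P\psi}u\,v^2=-\int\psi\,P(v^2/u)=2\int\psi u\,|d(v/u)|^2.\]
By unique continuation its kernel is $\rr u$. Only one branch has derivative zero, so $\nu^2$ is
simple for small $s\neq0$. The strict inequalities in the statement are preserved.
\qed

\section{Parametrix and proof of the main results}

Apply Proposition \ref{step} successively for $k=2,3,\dots$, starting from $\rho=\rho_0$ and
$\omega=0$. If two metrics on $Y$ have bi-Lipschitz constant close to $1$, the inverses of their
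Laplacians are close in norm on $H^1_0(Y)$. Hence a simple eigenvalue, its eigenfunction and the
strict inequalities (\ref{small}) persist under all sufficiently small changes of this kind.

We choose the numbers $\eps=\eps_k$ inductively, decreasing so fast that the total change after each
step is small in this sense. The functions $\omega$ converge in $C^\infty$, and the functions $\rho$
are stationary on compact subsets of $(0,y_0]$. The limit $g$ is a smooth complete metric on $X_+$,
with bounded negative curvature. It satisfies (\ref{adm}), equals $g_h$ for $r\leq2r_0$, and still has
$\gamma$ as a geodesic. For every $k\geq2$, its Laplacian on $Y$ has an eigenfunction $u_k$, with
eigenvalue $\nu_k^2>k^2$, which satisfies (\ref{small}).\\

\textsl{Proof of Theorem \ref{finite}}: double $Y$ along $\pl X_+$, and then along the two copies of
$\{r=0\}$. The result is a torus with two cusps. Its metric is smooth, because $g$ is hyperbolic or
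independent of $\theta$ near the curves of reflection. The $u_k$ extend to eigenfunctions by odd
reflection. Take for $B$ the four copies of $Y_0$ and for $U$ a copy of $\{0<r<r_0/2\}$. The
estimates are then those of (\ref{small}), the four geodesics being the copies of $\gamma$.
\qed\\

For Theorem \ref{ah} we truncate the cusp. Let $f(l_k)=1/(4\nu_k)$, so that $l_k\asymp\nu_k^{3/4}$.
At $l_k$ we have $f'/f=O(l_k^{-1})$ and $f''/f=O(l_k^{-2})$. For large $k$ we can therefore modify $f$
smoothly on $[l_k,l_k+1]$ so that $f\asymp\nu_k^{-1}$ and $0<f''\leq f$ there, and so that $f$ has a
smooth even extension across $l_k+1$. Let $X_{+,k}$ be the resulting surface, cut at $l=l_k+1$.

The next lemma is the passage from quasimodes to resonances due to Stefanov--Vodev \cite{SV} and
Tang--Zworski \cite{TZ}. We give the proof, since our ends differ from theirs.

\begin{lem}\label{res}
Let $Z$ be $X_+$ or $X_{+,k}$, and let $R_Z(\la)$ be its Dirichlet resolvent. Then
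$R_Z(\la):L^2_{\rm comp}\to L^2_{\rm loc}$ extends meromorphically to $\cc$, and it has no non-real
pole in $\{\Re(\la)\geq\demi\}$. Suppose that $\varphi\neq0$ is in the domain of the Laplacian, is
supported in $\{r\geq0\}$, and satisfies
\[F:=(\Delta-\tfrac14-s^2)\varphi,\qquad \|F\|\leq e^{-2c_0s}\|\varphi\|.\]
If $s$ exceeds a constant independent of $Z$, then $R_Z$ has a pole within $e^{-c_0s}$ of
$\la_*:=\demi+is$. Moreover $R_Z(\la_*)F=\varphi$ on $\{r\geq0\}$.
\end{lem}
\textsl{Proof}: complete the funnel $\{r\leq-1\}$ to a rotationally symmetric disc whose profile has
positive derivative. This surface is non-trapping and hyperbolic near infinity. Its resolvent
$R_0(\la)$ is meromorphic in $\cc$, with poles of finite rank \cite{MM,GZ}. By \cite{Vas} and
elliptic regularity, in each vertical strip and for large $|\Im(\la)|$ it is holomorphic, and its
cut-offs are polynomially bounded from $L^2$ to $H^2$.

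For $j=0,\dots,3$, let $\psi_j$ be $0$ for $r\leq-j-2$ and $1$ on $\{r\geq-j-1\}$, cusp included. Let
$\la_0:=\la_*+A$ with $A\geq1$, and write $\Lambda:=\la(1-\la)$, $\Lambda_0:=\la_0(1-\la_0)$. Set
\[E(\la):=\big((1-\psi_0)R_0(\la)(1-\psi_1)+\psi_2R_Z(\la_0)\psi_1\big)\psi_3,\]
\[K(\la):=\Big(-[\Delta,\psi_0]R_0(\la)(1-\psi_1)+
\big([\Delta,\psi_2]+(\Lambda_0-\Lambda)\psi_2\big)R_Z(\la_0)\psi_1\Big)\psi_3 .\]
Then $(\Delta-\Lambda)E(\la)=\psi_3(1+K(\la))$. For $s\gg A$, the spectral theorem bounds
$R_0(\la_0)$ and $R_Z(\la_0)$ by $C/A$ from $L^2$ to $H^1$. We fix $A$ so that
$\|K(\la_0)\|\leq\demi$.

The operator $K(\la)$ maps $L^2$ to $H_0^1(Z\cap\{r\geq-5\})$. The proof of (\ref{count}) applies to
this domain, uniformly in $Z$. Hence its embedding in $L^2$ has singular values $O(j^{-1/4})$, and
$K(\la)$ is compact. By Fredholm theory,
\[R_Z(\la)\psi_3=E(\la)(1+K(\la))^{-1}\]
is meromorphic. The same argument applies when $\psi_3$ has larger support. A pole on the critical
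line, other than $\demi$, would give an $L^2$ eigenfunction with eigenvalue greater than $\frac14$.
Such a function vanishes in the funnel by separation of variables, and hence everywhere. For
$\Re(\la)>\demi$ we have $R_Z(\la)F=\varphi+(\Lambda-\frac14-s^2)R_Z(\la)\varphi$. Letting
$\la\to\la_*$ proves the last assertion, and shows that
\begin{equation}\label{lower}
\|\psi_3R_Z(\la_*)\psi_3\|\geq e^{2c_0s}.
\end{equation}

On the disc $|\la-\la_0|\leq8A$, the operator $K(\la)$ has norm at most $s^C$ in the Schatten class
of order $5$. So $\mc D(\la):=\det(1+K(\la)^5)$ satisfies, for a larger $C$,
\[|\mc D(\la)|\leq e^{s^C},\qquad|\mc D(\la_0)|\geq e^{-s^C},\qquad
\|(1+K(\la))^{-1}\|\leq e^{s^C}|\mc D(\la)|^{-1}.\]
Put $\delta:=e^{-c_0s}$. Cartan's minimum modulus theorem gives a circle about $\la_*$, of radius
between $\delta/2$ and $\delta$, on which $\|\psi_3R_Z\psi_3\|\leq e^B$, with $B=s^{C'}$.

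Suppose that there is no pole within $\delta$ of $\la_*$. By the maximum principle,
$T(z):=\psi_3R_Z(\la_*+\delta z/2)\psi_3$ has norm at most $e^B$ for $|z|\leq1$. By the spectral
theorem its norm is at most $B/\delta$ on the chord $\Re(z)=1/B$. In the domain
$\{|z|<1,\ \Re(z)<1/B\}$, the circular arc has harmonic measure $O(1/B)$ at $0$. The two-constants
theorem gives $\|T(0)\|\leq CB/\delta$, which contradicts (\ref{lower}) for large $s$.
\qed\\

\textsl{Proof of Theorem \ref{main}}: let $X$ be the double of $(X_+,g)$ along its boundary and
$\sigma$ the reflection. Part (1) was checked in Section 2, and $R_-(\la)$ is identified with
$R_{X_+}(\la)$. Let $\psi$ be $0$ for $r\leq r_0/8$ and $1$ on $\{r\geq r_0/4\}$. Put
$\varphi_k:=\psi u_k$ and $s_k:=(\nu_k^2-\frac14)^{1/2}$. Then
$F_k:=(\Delta-\nu_k^2)\varphi_k=[\Delta,\psi]u_k$ is supported in $Y_0$. Caccioppoli's inequality
and (\ref{small}) give
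\begin{equation}\label{quasi}
\|F_k\|\leq C\nu_ke^{-3c_0\nu_k}\|\varphi_k\|_{L^2(Y_0)}.
\end{equation}
Lemma \ref{res} now gives (2), with $c=c_0/2$. It also gives $R_-(\demi+is_k)F_k=\varphi_k$ on
$Y_0$. So (3) holds for any invariant $\chi$ equal to $1$ on the two copies of $Y_0$.
\qed\\

\textsl{Proof of Theorem \ref{ah}}: double $X_{+,k}$ along what remains of $\pl X_+$, and then along
the circle $\{l=l_k+1\}$. This gives a smooth surface $X_k$, a sphere with four hyperbolic funnels.
The bounds on curvature and area are clear, and the bound on the diameter follows from
$l_k\asymp\nu_k^{3/4}$.

For $y\leq1/(2\nu_k)$, every mode of $u_k$ has $Q\leq-\frac34$. The interval
$[1/(3\nu_k),1/(2\nu_k)]$ has $x$-length of order $\nu_k^{7/4}$. By (\ref{decay}), the norm of $u_k$
in $H^1(\{y\leq1/(3\nu_k)\})$ is at most $\exp(-c\nu_k^{7/4})\|u_k\|$. Cutting off $\varphi_k$ between
$y=1/(3\nu_k)$ and $y=1/(4\nu_k)$, and using (\ref{quasi}), we get a function on $X_{+,k}$ which
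satisfies the assumptions of Lemma \ref{res} for large $k$. Finally, $R_{X_{+,k}}$ is the restriction
of the resolvent of $X_k$ to functions which are odd under both reflections. Its poles are therefore
resonances of $X_k$.
\qed

\end{document}
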